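\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathcal P}}
\newcommand\HH{{\mathcal H}}
\newcommand\MM{{\mathcal M}}
\newcommand\Aa{{\mathcal A}}
\newcommand\ZZ{{\mathcal Z}}
\newcommand\EE{{\mathcal E}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\adj{\operatorname{adj}}
\newcommand\Sym{\operatorname{Sym}}

\numberwithin{equation}{section}

\title{The Krall--Sheffer problem for orthogonal matrix polynomials
in several variables\footnote{\textit{2020 Mathematics Subject
Classification}. Primary 42C05, 33C50; Secondary 17C20, 22E46.
\newline \textit{Key words and phrases}. Orthogonal matrix
polynomials, Differential equations, Jordan algebras.}}
\author{Claude}
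\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, for every $d$ and $N$, the $N\times N$ weight matrices
on $\RR^d$ whose orthogonal polynomials are eigenfunctions of a
second order differential operator with a scalar eigenvalue that
depends only on the degree. For $N=1$ and $d=2$ this is the problem
of Krall and Sheffer. Nothing is assumed about the support, the
smoothness or the rank of the weight, or about the leading
coefficients of the operator.

Every irreducible solution comes from a unitary highest weight
representation attached to a Euclidean Jordan algebra. The
representations that occur are exactly those that are Ulrich modules.
The singular ones produce operators with non scalar leading
coefficients, which have no counterpart in one variable or for scalar
weights.

We list the solutions in the plane, and we find the convex cone of
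weight matrices for which each of these operators is symmetric.
\end{abstract}

\section{Introduction}

Orthogonal matrix polynomials on the real line were introduced by
Kre\u{\i}n \cite{Kr}. In 1997 Dur\'an \cite{D} asked for the
families $(P_n)_n$ which satisfy an equation
\begin{equation}\label{one}
P_n''F_2+P_n'F_1+P_nF_0=\Gamma_nP_n,\qquad n=0,1,\ldots,
\end{equation}
where the matrix polynomials $F_2,F_1,F_0$ do not depend on $n$. Some
examples were found by solving differential equations for the weight
\cite{DG}, and others came from the representation theory of Lie
groups \cite{GPT}. Casper and Yakimov \cite{CY} proved that, under a
fullness and a positivity hypothesis, the solutions are Darboux
transforms of direct sums of classical weights; see \cite{BP} for
solutions outside this class.

Dur\'an and de la Iglesia \cite{DI} looked at the problem from the
other side. They fixed an operator $D$ and studied the convex cone
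\begin{equation}\label{cone}
\Upsilon(D)=\{W:\ D\text{ is symmetric with respect to }W\}.
\end{equation}
By adding Dirac masses to known weights they produced two dimensional
cones. Their operators have non scalar leading coefficients and their
weights are not smooth. So a classification which excludes these two
features in advance may lose part of the answer.

In several variables the classical question is that of Krall and
Sheffer \cite{KS}. It asks for the weights whose orthogonal
polynomials of total degree $n$ satisfy
\begin{equation}\label{KS}
DP=\lambda_nP,
\end{equation}
with $D$ of second order. They solved it for scalar weights in the
plane. See \cite{Xu} for recent work on scalar weights in more
variables, and \cite{BOZ} for the related problem in which the
eigenvalue may vary within each degree. Orthogonal matrix polynomials
in several variables have been built from spherical functions
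\cite{KPR}, but we know of no classification theorem for them.

In this paper we solve (\ref{KS}) for weight matrices of any size in
any number of variables. A weight matrix is here an arbitrary
positive semidefinite matrix of measures, and all the coefficients of
$D$ are matrices. The answer (Theorem \ref{main}) is that
representation theory accounts for every solution. An irreducible
solution is an affine image of a matrix Wishart measure on a
symmetric cone times a Gaussian, or of the trace one section of a
matrix Wishart measure. The matrix Wishart measures correspond to
unitary highest weight representations, which have been classified.
One further condition is necessary and sufficient: the representation
must be an Ulrich module.

The symmetric cone can have dimension larger than $d$. Its extra
coordinates are hidden in the leading coefficients of $D$. The main
step of the proof shows that these coefficients commute, and that
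together with the variables they generate a Jordan algebra.

In one variable all the solutions of (\ref{KS}) reduce to scalar
weights. In two variables there are irreducible solutions of every
size, and we list them in Section \ref{plane}. We also compute the
cone (\ref{cone}), which is always a product of cones of positive
definite matrices (Corollary \ref{ups}). We do not treat the larger
problem in which $\lambda_n$ is replaced by a matrix as in
(\ref{one}).

Several ingredients are borrowed. The matrix Wishart measures are
those of Clerc \cite{Cl} and of Hilgert and Neeb \cite{HN}. The
operator $D_\tau$ below belongs to the theory of vector valued Bessel
and Laguerre functions on symmetric cones \cite{DiG,FOO}. Identities
between iterated commutators were brought into this subject by
Duistermaat and Gr\"unbaum \cite{DuG}. The passage from a graded Lie
algebra to a Jordan algebra goes back to Tits, Kantor and Koecher,
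and Casalis \cite{Ca} used Jordan algebras to characterize the scalar
Wishart laws by their variance. What is new here is the
classification for $N\ge2$, and with it the role of the singular
representations.

We close this Introduction with the simplest solution having a hidden
coordinate. For $x\in\RR^2$ put
$$
\sigma(x)=x_1\sigma_1+x_2\sigma_2=
\begin{pmatrix}x_1&x_2\\x_2&-x_1\end{pmatrix},\qquad
W(x)=e^{-|x|}\Big(I+\frac{\sigma(x)}{|x|}\Big).
$$
This matrix has rank one at every $x\ne0$, yet it defines a positive
definite inner product on vector polynomials. Its orthogonal
polynomials of degree $n$ satisfy
$$
-\sigma(x)\,(\partial_1^2+\partial_2^2)P
+(x_1I-\sigma_1)\,\partial_1P+(x_2I-\sigma_2)\,\partial_2P=nP .
$$

\section{The main result}\label{sec2}

Let $\PP$ be the space of polynomials in $x=(x_1,\ldots,x_d)$ with
values in $\CC^N$. We use column vectors and let operators act on the
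left; the convention of (\ref{one}) is recovered by transposition. A
\emph{weight matrix} is a positive semidefinite $N\times N$ matrix of
measures $W$ on $\RR^d$, with finite moments, for which
$$
\langle P,Q\rangle=\int Q^*\,dW\,P
$$
is positive definite on $\PP$. After a constant congruence we can
assume $W(\RR^d)=I$, and we always do so for the given weight. We
call $W$ \emph{irreducible} if no orthogonal projection other than
$0$ and $I$ commutes with it. Let $\HH_n$ be the space of polynomials
of degree at most $n$ orthogonal to all those of lower degree.

We say that $W$ is a \emph{Krall--Sheffer weight} if there are
numbers $\lambda_n$, not all equal, and an operator
\begin{equation}\label{op}
D=\sum_{i,j}F_{ij}(x)\partial_i\partial_j+\sum_iF_i(x)\partial_i+F_0(x),
\qquad F_{ij}=F_{ji},
\end{equation}
with matrix polynomial coefficients, such that $D=\lambda_n$ on
$\HH_n$ for all $n$.

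A linear map on $\PP$ has the form (\ref{op}) if and only if all its
triple commutators with the $x_i$ vanish. This property passes to the
adjoint of $D$, so we may take the $\lambda_n$ real, and then $D$ is
symmetric. Applying $D$ to $x_1^nv$ shows that $\lambda_n$ is a
polynomial of degree at most two in $n$. After adding a constant to
$D$ and rescaling it, two cases remain:
$$
\lambda_n=n\quad\text{(Laguerre type)},\qquad
\lambda_n=n(n+\kappa-1)\quad\text{(Jacobi type)}.
$$
A direct sum is a Krall--Sheffer weight exactly when its summands
are, with the same $\lambda_n$. Hence it is enough to describe the
irreducible ones.

\bigskip

We now introduce the weights that appear in the answer. Our reference
for Jordan algebras is \cite{FK}. Let $V$ be a Euclidean Jordan
algebra, possibly zero, with unit $e$, inner product
$\langle a,b\rangle=\tr(ab)$ and open cone $\Omega=\exp V$. We write
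$L(a)b=ab$. By a \emph{representation} we mean a linear map $\tau$
from $V$ to the Hermitian $N\times N$ matrices such that
\begin{equation}\label{rep}
[[\tau(a),\tau(b)],\tau(c)]=4\,\tau\big(a(bc)-b(ac)\big).
\end{equation}
This says that $L(a)\mapsto\tau(a)/2$ extends to a representation of
the structure Lie algebra $L(V)\oplus[L(V),L(V)]$. The extension is
well defined: if $\sum[L(a_k),L(b_k)]=0$, then the skew Hermitian
matrix $K=\sum[\tau(a_k),\tau(b_k)]$ commutes with every $\tau(c)$,
so $\Tr K^2=0$ and $K=0$. If $\tau$ is irreducible then
$\tau(e)=\kappa I$ for a real number $\kappa$.

Put
$$
\Phi(s)=\exp\big(-\tau(\log s)\big),\qquad s\in\Omega .
$$
We call $\tau$ \emph{positive} if there is a positive semidefinite
matrix of measures $\mu_\tau$ on $V$ such that
\begin{equation}\label{wish}
\int_Ve^{-\langle y,z\rangle}\,d\mu_\tau(z)=\Phi(e+y)
\qquad\text{for $y$ near $0$.}
\end{equation}
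This is the \emph{matrix Wishart measure} of $\tau$. For
$\tau(a)=\nu\tr a$ the right-hand side is $\det(e+y)^{-\nu}$, and
$\mu_\tau$ is the usual Wishart law.

Take a basis $(e_i)$ of $V$ and the coordinates
$z_i=\langle e_i,z\rangle$. Let $\EE=\sum z_i\partial_i$ and
\begin{equation}\label{Dtau}
D_\tau=\EE-\sum_{i,j}\langle e_ie_j,z\rangle\,\partial_i\partial_j
-\sum_i\tau(e_i)\,\partial_i .
\end{equation}
This operator does not depend on the basis. For positive $\tau$, let
$\MM_\tau$ be the quotient of $\CC[V]\otimes\CC^N$ by the polynomials
of norm zero in $L^2(\mu_\tau)$. It is a $\CC[V]$-module. Let
$Y_\tau\subset V_\CC$ be the zero set of its annihilator.

\begin{lema}\label{model}
Let $\tau$ be an irreducible representation.
\begin{enumerate}
\item $D_\tau$ is symmetric for the Hermitian form on
$\CC[V]\otimes\CC^N$ whose moments are read from the Taylor expansion
of (\ref{wish}). This does not require $\tau$ to be positive.
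\item If $\tau$ is positive, then $\MM_\tau$ is graded by the degree,
and $Y_\tau$ is invariant under the structure algebra.
\item If $\tau$ is positive and not zero, then $\kappa>0$, and in the
coordinates $r=\tr z$, $z/r$ we have
\begin{equation}\label{polar}
\mu_\tau=\frac{r^{\kappa-1}e^{-r}\,dr}{\Gamma(\kappa)}\otimes\beta_\tau,
\end{equation}
where $\beta_\tau$ is a matrix of measures on the compact set
$\{z\in\overline\Omega:\tr z=1\}$.
\end{enumerate}
\end{lema}

\begin{proof}
The quadratic representation $Q(s)=\exp2L(\log s)$ satisfies
$Q(gs)=gQ(s)g$ for $g=\exp tL(a)$. By continuity in $t$ this identity
also holds in the simply connected group of the structure algebra.
Hence $\Phi(gs)=e^{-t\tau(a)/2}\Phi(s)e^{-t\tau(a)/2}$, and the
derivative of $\Phi$ in the direction $as$ is
\begin{equation}\label{der}
\partial_{as}\Phi(s)=-\tfrac12\big(\tau(a)\Phi(s)+\Phi(s)\tau(a)\big).
\end{equation}
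Also $\tau(s-e)$ commutes with $\Phi(s)$, because $L(s-e)$ commutes
with $L(\log s)$.

For a constant vector $v$,
$$
D_\tau\big(e^{-\langle y,z\rangle}v\big)
=e^{-\langle y,z\rangle}\big(\tau(y)-\langle y+y^2,z\rangle\big)v .
$$
So the first claim is the Taylor expansion in $y,y'$ of
$$
\partial_{y+y^2}\Phi(s)+\Phi(s)\tau(y)
=\partial_{y'+y'^2}\Phi(s)+\tau(y')\Phi(s),\qquad s=e+y+y'.
$$
With $a=y-y'$ we have $y+y^2-y'-y'^2=as$, $2y=s-e+a$ and
$2y'=s-e-a$. The identity therefore follows from (\ref{der}).

Let $\tau$ be positive. The polynomials of norm zero are those
orthogonal to every polynomial. So they are preserved by $D_\tau$,
and by the operators
\begin{equation}\label{comm}
[D_\tau,\langle a,z\rangle]=\langle a,z\rangle-\tau(a)
-2\sum_j\langle ae_j,z\rangle\,\partial_j .
\end{equation}
Thus the annihilator of $\MM_\tau$ is stable under the vector fields
of the structure algebra. For $a=e$ the last sum is $\EE$, which
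gives the grading.

If $c$ is an idempotent then $\Phi(e+tc)=(1+t)^{-\tau(c)}$. Let $v$
be a unit eigenvector of $\tau(c)$ with eigenvalue $\nu$. The law of
$\langle c,z\rangle$ under $v^*\mu_\tau v$ has Laplace transform
$(1+t)^{-\nu}$. So $\nu\ge0$, and this law is a gamma law or the
Dirac mass at $0$. It follows that $\mu_\tau$ is supported in
$\overline\Omega$. If $\kappa=0$, then $\mu_\tau$ is concentrated at
the origin and $\tau=0$. If $\kappa>0$, there is no mass at the
origin. Finally, $\Phi(ts)=t^{-\kappa}\Phi(s)$ shows that
$e^{\tr z}\mu_\tau$ is homogeneous of degree $\kappa$. This is
(\ref{polar}).
\end{proof}

Let $\MM$ be a finitely generated graded module over a polynomial
ring, generated in degree zero, with support $Y$ of dimension $m$. A
linear map is \emph{finite on $Y$} if its complexification has no
zero on $Y\setminus\{0\}$. A generic real linear map
$(\ell_1,\ldots,\ell_m)$ has this property. The module is
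\emph{Ulrich} if, for one such map, it is freely generated over
$\CC[\ell_1,\ldots,\ell_m]$ by its part of degree zero.

We recall some standard facts (see \cite{ES}). The condition then
holds for every such map. It is equivalent to $\MM$ being
Cohen--Macaulay with multiplicity equal to its number of generators,
and also to its minimal free resolution being linear of length
$\operatorname{codim}Y$. A free module is Ulrich. An external tensor
product of nonzero modules is Ulrich exactly when its factors are.

We can now state the classification.

\begin{teor}\label{main}
Let $V$ be a Euclidean Jordan algebra, and let $\tau$ be an
irreducible positive representation for which $\MM_\tau$ is Ulrich.
Then the following are Krall--Sheffer weights on $\RR^d$, $d\ge1$.
\begin{enumerate}
\item[\rm(L)] The image of $\mu_\tau\otimes\gamma_U$ under an affine
map $p:V\oplus U\to\RR^d$. Here $\gamma_U$ is the standard Gaussian
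measure on a Euclidean space $U$, $d=\dim Y_\tau+\dim U$, and the
linear part of $p$ is finite on $Y_\tau\times U_\CC$. The eigenvalues
are $\lambda_n=n$.
\item[\rm(J)] The image of $\beta_\tau$ under a linear map
$p:V\to\RR^d$. Here $d=\dim Y_\tau-1$ and $(\tr,p)$ is finite on
$Y_\tau$. The eigenvalues are $\lambda_n=n(n+\kappa-1)$, where
$\tau(e)=\kappa I$.
\end{enumerate}
Conversely, every irreducible Krall--Sheffer weight, of any size and
in any number of variables, is of the form {\rm(L)} or {\rm(J)}.
\end{teor}

The proof gives \emph{minimal} data. This means that $\tau$ vanishes
on no simple ideal of $V$, and that the linear parts of the
components of $p$ generate the algebra. In case (L) the algebra is
$V\oplus U$, all products with elements of $U$ being zero. In case
(J) it is $V$, and $e$ is included among the generators. If the
$F_{ij}$ are scalar, the proof also shows that $p$ (in case (J),
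$(\tr,p)$) is bijective, so that $\MM_\tau$ is free.

\begin{coro}\label{ups}
Let $W$ be a Krall--Sheffer weight with normalized operator $D$. The
constant matrices which commute with $D$ form a $*$-algebra
$\mathcal C$, and
$$
\Upsilon(D)=\{WK:\ K\in\mathcal C,\ K\text{ positive definite}\}.
$$
Thus $\Upsilon(D)$ is a product of cones of positive definite
matrices. It is a half line if and only if $W$ is irreducible.
\end{coro}

In particular, the two dimensional cones of \cite{DI} cannot occur
for an irreducible weight unless the eigenvalues are true matrices.

\bigskip

Theorem \ref{main} becomes explicit through the following known
results, which are not used in its proof. An irreducible $\tau$ is a
tensor sum of irreducible representations of the simple ideals of
$V$, and $\mu_\tau$ and $\MM_\tau$ are the corresponding products. So
let $V$ be simple. Write $\tau=\tau_0+\nu\tr$, with $\tau_0$
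irreducible and $\tau_0(e)=0$.

Then $\tau$ is positive if and only if the irreducible highest weight
module with extreme $K$-type $\tau$, for the conformal Lie algebra of
$V$, is unitarizable \cite{Cl,HN}. In that case $\MM_\tau$ is this
module. The admissible values of $\nu$ form a half line
$[\nu_0,\infty)$ together with a finite set. They are listed in
\cite{EHW,Jk}, and $\MM_\tau$ is free precisely for $\nu>\nu_0$. For
the finitely many remaining values the minimal free resolution is
given in \cite{EH1,EH2}, and the Ulrich condition can be read from
it.

\section{Proof of the main result}\label{sec3}

Throughout, ``symmetric'' refers to the inner product of $\PP$. A
linear map which commutes with all the $x_i$ is multiplication by a
matrix polynomial.

\begin{lema}\label{mom}
Let $W$ be a Krall--Sheffer weight. Then
$\int e^{\varepsilon|x|}\,d\Tr W<\infty$ for some $\varepsilon>0$. In
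the Jacobi case $W$ has compact support and $\kappa>0$.
\end{lema}

\begin{proof}
Since $\lambda_0=0$, we have $\int dW\,DP=0$ for every $P$. For a
monomial $x^m$ of degree $n$, the polynomial $(D-\lambda_n)x^mv$ is a
sum of boundedly many terms of degrees $n-1$ and $n-2$, with
coefficients $O(n^2)|v|$. So the largest norm $M_n$ of a moment of
degree $n$ satisfies
$$
|\lambda_n|M_n\le Cn^2(M_{n-1}+M_{n-2}).
$$
This gives $M_n\le C_1^{n+1}n!$ in the Laguerre case, and
$M_n\le C_1^{n+1}$ in the Jacobi case. The claims about the
exponential moment and the support follow.

Consider the Jacobi case. Put $t=x_1$, $G=-F_{11}$ and
$\ell=\min_n\lambda_n$, and fix a constant vector $v\ne0$. For a real
polynomial $f(t)$ we have $\frac12[[f,D],f]=f'^2G$. As $Dv=0$,
\begin{equation}\label{ims}
\langle f'^2Gv,v\rangle=\langle D(fv),fv\rangle\ge\ell\,\|fv\|^2 .
\end{equation}
The support is compact, so the inequality between the outer terms
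extends to all real $f\in C^1$. Add it for $f=\sin(kt)/k$ and
$f=\cos(kt)/k$, and let $k\to\infty$. This gives
$\langle Gv,v\rangle\ge0$. On the other hand, (\ref{ims}) with $f=t$
shows that $\langle Gv,v\rangle$ is a positive multiple of
$\lambda_1=\kappa$. Hence $\kappa\ge0$.

Suppose $\kappa=0$. Then $\ell=0$ and $\langle Gv,v\rangle=0$. Take
$f=t^2$, and $h\in C^1$ with $f'^2+h'^2$ constant on the support. The
two nonnegative numbers $\langle f'^2Gv,v\rangle$ and
$\langle h'^2Gv,v\rangle$ have sum zero. So
$\langle D(t^2v),t^2v\rangle=0$. This is impossible, because
$\lambda_n\ge0$ for all $n$ and $\lambda_2>0$.
\end{proof}

Measures with an exponential moment are determined by their moments.
Therefore a symmetric matrix polynomial $X$ satisfies $WX=X^*W$ as
measures. The lemma also shows that the $\lambda_n$ are distinct.

\begin{proof}[Proof of Corollary \ref{ups}]
A linear map which commutes with $D$ and with the $x_i$ is a matrix
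polynomial that preserves $\HH_0$, so it lies in $\mathcal C$. An
element of $\mathcal C$ preserves each $\HH_n$. Hence it has an
adjoint, which again lies in $\mathcal C$. Since $W(\RR^d)=I$, this
adjoint is the conjugate transpose. Thus $\mathcal C$ is a
$*$-algebra, and its elements commute with $W$. Conversely, an
orthogonal projection commuting with $W$ preserves each $\HH_n$, and
so belongs to $\mathcal C$. It follows that
\begin{equation}\label{schur}
W\text{ is irreducible if and only if }\mathcal C=\CC I .
\end{equation}

Clearly $WK\in\Upsilon(D)$ for positive definite $K\in\mathcal C$.
If $W'\in\Upsilon(D)$, then the eigenspaces $\HH_n$ are orthogonal
for $W'$ too. So the inner product of $W'$ is $\langle KP,Q\rangle$,
for a positive map $K$ preserving each $\HH_n$. The $x_i$ are
symmetric for both inner products, so they commute with $K$, and
$K\in\mathcal C$. Now $W'$ and $WK$ have the same moments, and they
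coincide by Lemma \ref{mom}.
\end{proof}

\subsection{The leading coefficients commute}

Until Section \ref{jac}, $W$ is irreducible and of Laguerre type.
Call an operator $X$ \emph{tridiagonal} if $X=X^++X^0+X^-$, where the
three parts map $\HH_n$ to $\HH_{n+1}$, $\HH_n$ and $\HH_{n-1}$. Then
$[D,X]=X^+-X^-$. The $x_k$ are tridiagonal, being symmetric and of
degree one. Hence
\begin{equation}\label{ad}
[D,[D,[D,x_k]]]=[D,x_k].
\end{equation}
For matrix polynomials $X,Y$ we define the operator
$$
X\circ Y=\tfrac12[[X,D],Y].
$$
In particular $x_i\circ x_j=-F_{ij}$, so the $F_{ij}$ are symmetric.

\begin{lema}\label{key}
There is a commutative algebra $\ZZ$ of matrix polynomials which
contains the $x_i$ and on which $\circ$ is a commutative product. If
$X=(X_1,\ldots,X_k)$ has entries in $\ZZ$, $\phi$ is a scalar
polynomial and $v\in\CC^N$, then
\begin{equation}\label{chain}
D\big(\phi(X)v\big)=\sum_i\phi_i(X)\,D(X_iv)
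-\sum_{i,j}\phi_{ij}(X)\,(X_i\circ X_j)v,
\end{equation}
where $\phi_i$ and $\phi_{ij}$ denote partial derivatives.
\end{lema}

\begin{proof}
We use that a nilpotent operator which is symmetric or skew symmetric
is zero.

Write $F(\xi,\eta)=\sum F_{ij}\xi_i\eta_j$ for real $\xi,\eta$. The
terms of order five in (\ref{ad}) give
$$
[F(\xi,\xi),[F(\xi,\xi),F(\xi,\eta)]]=0 .
$$
By Jacobson's lemma, a commutator of two matrices which commutes with
one of them is nilpotent. So $[F(\xi,\xi),F(\xi,\eta)]$ is nilpotent.
It is also skew symmetric, hence zero. Differentiating this identity
with respect to $\xi$ in the direction $\eta$ gives
$[F(\xi,\xi),F(\eta,\eta)]=0$. Thus all the $F_{ij}$ commute.

The algebra generated by the $x_i$ and the $F_{ij}$ is commutative
and closed under adjoints. So it has no nonzero nilpotent element,
and it can be diagonalized over the algebraic closure of $\CC(x)$.
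Consequently there is a ball $B\subset\CC^d$ on which, after
conjugation by an invertible holomorphic matrix, the principal symbol
of $D$ is
$$
\operatorname{diag}(f_1I,\ldots,f_sI).
$$
Here the $f_a(x,\xi)$ are distinct quadratic forms in $\xi$. The
identity (\ref{ad}) between differential operators is still valid in
this frame.

We claim that $D$ itself is block diagonal. Its off diagonal part has
order at most one. Suppose that this part is not zero, with order
$m\in\{0,1\}$ and principal symbol $(h_{ab})$. Let a prime denote
$\partial/\partial\xi_k$.

The operator $[D,x_k]$ has diagonal blocks of order one with scalar
symbols $f_a'$, and off diagonal blocks of order $m-1$ with symbols
$h_{ab}'$. It follows that the diagonal blocks of $[D,[D,x_k]]$ have
order at most two. Its off diagonal blocks have order at most $m+1$,
with symbols
$$
q_{ab}=(f_a-f_b)h_{ab}'-(f_a-f_b)'h_{ab}.
$$
After one more commutator with $D$, the off diagonal blocks have
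order at most $m+3$, with symbols $(f_a-f_b)q_{ab}$. Indeed, every
other contribution has order at most $\max(m+2,2m+1)=m+2$. By
(\ref{ad}) we get $q_{ab}=0$. Multiplying by $\xi_k$ and summing over
$k$, Euler's identity gives $(m-2)(f_a-f_b)h_{ab}=0$. So all the
$h_{ab}$ vanish, a contradiction.

Let $\ZZ$ be the algebra of all matrix polynomials which on $B$ are
scalar in each block. It is commutative and contains the $x_i$. On
the block $a$, the operator $D$ has the scalar principal symbol
$f_a$. So for $X,Y\in\ZZ$ the operator $X\circ Y$ acts there as
multiplication by $-f_a(dX,dY)$, where $f_a$ is now read as a
bilinear form. As $X\circ Y$ has polynomial coefficients, it belongs
to $\ZZ$. Since $Dv=0$, formula (\ref{chain}) is the chain rule on
each block.
\end{proof}

\subsection{The Jordan algebra}

Let $\Aa\subset\ZZ$ be the smallest real vector space which contains
$I$ and the $x_i$ and is closed under $\circ$.

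If $X,Y\in\ZZ$ are symmetric and tridiagonal, so is
$X\circ Y=\frac12[X^--X^+,Y]$. Indeed, $[X,Y]=0$ implies
$[X^\pm,Y^\pm]=0$. Hence every element of $\Aa$ is symmetric and
tridiagonal. In particular it has degree at most one, and $\Aa$ has
finite dimension. Comparing the homogeneous parts of $[X,Y]=0$ and of
the definition of $X\circ Y$, we obtain
\begin{align}
[X^0,Y^\pm]&=\pm2(X\circ Y)^\pm,\label{r1}\\
2(X\circ Y)^0&=[X^-,Y^+]+[Y^-,X^+],\label{r2}\\
[X^0,Y^0]&=[Y^-,X^+]-[X^-,Y^+].\label{r3}
\end{align}

\begin{lema}\label{jordan}
We have $\Aa=V\oplus U\oplus\RR I$, where:
\begin{enumerate}
\item $V$ is a Euclidean Jordan algebra for the product $\circ$;
\item $V\circ U=0$, and $u\circ u'=(u,u')I$ for an inner product on
$U$;
\item $u^0=0$ for all $u\in U$;
\item $\tau(a)=a^0|_{\HH_0}$, $a\in V$, is a representation.
\end{enumerate}
\end{lema}

\begin{proof}
Since $I\circ X=0$, the product descends to $\bar\Aa=\Aa/\RR I$. Let
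$L(X)$ denote multiplication by $X$ in $\bar\Aa$.

Suppose that $X^+$ vanishes on $\HH_0$. Then $X$ is a constant
matrix, so it does not raise the degree, and $X^+=0$. By symmetry
$X^-=0$. So $X$ commutes with $D$, and it is scalar by (\ref{schur}).
Thus $X\mapsto X^+$ is injective on $\bar\Aa$. By (\ref{r1}), it
turns $2L(X)$ into the commutator with $X^0$.

Let $Z=X\circ X$. By (\ref{r2}), $Z^0=[X^-,X^+]$. Using (\ref{r1})
and then (\ref{r3}),
$$
[X^0,Z^0]=-2[Z^-,X^+]+2[X^-,Z^+]=-2[X^0,Z^0].
$$
So $[X^0,Z^0]=0$, and hence $[L(X),L(X\circ X)]=0$. This is the
Jordan identity.

Put $\omega(X)=N^{-1}\Tr(X^0|_{\HH_0})$, so that $\omega(I)=1$. By
(\ref{r2}),
$$
(X,Y):=\omega(X\circ Y)=N^{-1}\operatorname{Re}\Tr(X^-Y^+|_{\HH_0}).
$$
By the second paragraph this is an inner product on $\bar\Aa$.
Moreover
$$
(X\circ Y,Z)=(2N)^{-1}\operatorname{Re}
\Tr\big((Z^-X^0Y^+-Z^-Y^+X^0)|_{\HH_0}\big).
$$
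Taking adjoints shows that this expression is symmetric in $Y$ and
$Z$. So every $L(X)$ is self-adjoint.

Let $\bar U=\{X:L(X)=0\}$, and let $\bar V$ be its orthogonal
complement. Then $\bar V$ is an ideal. A nilpotent element of a
Jordan algebra has nilpotent $L(X)$, so $\bar V$ has no nonzero
nilpotent element. It is therefore semisimple and has a unit $e$
\cite{Ja}. Since it carries an associative inner product, it is
Euclidean.

We now lift both summands to $\Aa$. A lift is determined by the value
of $\omega$. Lift $a\in\bar V$ so that $\omega(a)=(a,e)$, and
$u\in\bar U$ so that $\omega(u)=0$. Call the resulting spaces $V$ and
$U$. For $a,b\in V$ we have
$\omega(a\circ b)=(a,b)=(a\circ b,e)$, so $V$ is closed under
$\circ$. For $u\in U$ and any $X$, the product $X\circ u$ is the
scalar $(X,u)I$. This proves 1 and 2.

By (\ref{r1}), $u^0$ commutes with all the $Y^\pm$. By (\ref{r3}) it
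then commutes with $[u^0,Y^0]$. Since $u^0$ is self-adjoint on each
finite dimensional space $\HH_n$, this forces $[u^0,Y^0]=0$. Hence
$u^0$ commutes with the $x_i$ and with $D$. By (\ref{schur}) it
equals $\omega(u)I=0$.

Finally, let $a,b\in V$ and $K=[a^0,b^0]$. The map
$\delta=4[L(a),L(b)]$ is a derivation of $V$, and
$[K,y^\pm]=(\delta y)^\pm$ for $y\in V$ by (\ref{r1}). Hence, by
(\ref{r2}),
$$
[K,(y\circ y)^0]=[(\delta y)^-,y^+]+[y^-,(\delta y)^+]
=2(y\circ\delta y)^0=\big(\delta(y\circ y)\big)^0 .
$$
Squares span $V$, so $[K,c^0]=(\delta c)^0$ for all $c\in V$. On
$\HH_0$ this is (\ref{rep}).
\end{proof}

\subsection{Weights of Laguerre type}\label{lag}

We first prove that $W$ has the form (L).

Write $dW=w\,d\Tr W$. For almost every $x$, the matrices $X(x)$,
$X\in\Aa$, induce commuting self-adjoint maps of
$\CC^N/\ker w(x)$ with the inner product $w(x)$. Their eigenvalues
are $O(1+|x|)$. Integrate their joint spectral resolution against
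$\Tr W$. This gives a positive semidefinite matrix of measures $\mu$
on the dual of $V\oplus U$, with an exponential moment and total mass
$I$. We identify this dual with $V\oplus U$, using the trace form on
$V$ and the inner product of Lemma \ref{jordan} on $U$.

Let $X$ denote a basis of $V\oplus U$. By construction the map
\begin{equation}\label{ev}
\CC[V\oplus U]\otimes\CC^N\longrightarrow\PP,\qquad
\phi\otimes v\longmapsto\phi(X)v,
\end{equation}
preserves the inner products of $\mu$ and $W$. Each $x_i$ belongs to
$\Aa$, so it is an affine function on $V\oplus U$. These functions
define an affine map $p$, and $W$ is the image of $\mu$ under $p$.

For $a\in V$ and $u\in U$ we have $D(av)=a^+v=av-\tau(a)v$ and
$D(uv)=uv$. By (\ref{chain}), the map (\ref{ev}) therefore
intertwines $D$ with
$$
\mathcal D=D_\tau+D_U,\qquad D_U=-\Delta_u+u\cdot\nabla_u .
$$
In particular $\int d\mu\,\mathcal DP=0$ for all $P$. Since
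$\mathcal D-n$ lowers the degree of a polynomial of degree $n$, these
equations and the total mass determine all the moments of $\mu$.

The proof of part 1 of Lemma \ref{model} did not use irreducibility.
It shows that the moments read from $\Phi(e+y)e^{|\eta|^2/2}$,
$(y,\eta)\in V\oplus U$, satisfy the same equations. So this function
is the Laplace transform of $\mu$ near the origin. Hence $\tau$ is
positive and $\mu=\mu_\tau\otimes\gamma_U$. A projection commuting
with $\tau$ commutes with $\mu$ and with $W$, so $\tau$ is
irreducible.

The map (\ref{ev}) is onto, and its kernel consists of the
polynomials of norm zero. It does not raise degrees, and every
element of $\PP$ has a preimage of the same degree. So it identifies
$\MM_\tau\otimes\CC[U]$ with $\PP$ as filtered spaces. Passing to
leading terms, $\MM_\tau\otimes\CC[U]$ is freely generated by $\CC^N$
over the linear parts of the $d$ components of $p$. Thus it is Ulrich
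of dimension $d$, and the linear part of $p$ is finite on its
support. This proves that $W$ has the form (L).

The data are minimal. The generation property holds by the definition
of $\Aa$. If $\tau(c)=0$ for an idempotent $c$, then
$\langle c,z\rangle=0$ almost everywhere, so $c=0$ in $\Aa$. If the
$F_{ij}$ are scalar, they are real polynomials of degree at most one.
Then $\Aa$ is spanned by $I$ and the $x_i$, and $p$ is bijective.

\medskip

Conversely, take data as in (L), and let $W$ be the image measure. By
the Ulrich property, $P\mapsto P\circ p$ is an isomorphism of
filtered spaces from $\PP$ onto $\MM_\tau\otimes\CC[U]$. It preserves
inner products, so $W$ is a weight matrix.

By Lemma \ref{model}, $\mathcal D$ is symmetric and acts on
$\MM_\tau\otimes\CC[U]$. Let $D$ be the corresponding operator on
$\PP$. Its triple commutators with the $x_i$ vanish, because those of
$\mathcal D$ with affine functions do. So $D$ has the form
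(\ref{op}). It is symmetric, and $D-n$ lowers the degree of
polynomials of degree $n$. Hence $D=n$ on $\HH_n$.

\subsection{Weights of Jacobi type}\label{jac}

We reduce this case to the previous one by adding a variable. Given
$\kappa>0$ and a weight matrix $W$ on $\RR^d$, let $\widetilde W$ be
the image of $\Gamma(\kappa)^{-1}r^{\kappa-1}e^{-r}dr\otimes W$ under
$(r,x)\mapsto(r,rx)$. The homogeneous polynomials of degree $k$ in
$(r,rx)$ are the functions $r^kP(x)$ with $\deg P\le k$. Put
$\lambda_k=k(k+\kappa-1)$. For an operator $D$ in the variables $x$,
set
\begin{equation}\label{lift}
\widetilde D=-r\partial_r^2-(\kappa-r)\partial_r+r^{-1}D .
\end{equation}
Then
\begin{equation}\label{lift2}
\widetilde D(r^kP)=k\,r^kP+r^{k-1}(D-\lambda_k)P .
\end{equation}

Let $W$ be irreducible and of Jacobi type. By Lemma \ref{mom},
$\kappa>0$. The polynomials in $(r,rx)$ form the orthogonal sum of
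the spaces $r^n\CC[r]\HH_n$. By (\ref{lift2}), $\widetilde D$
preserves each of them. It is symmetric on each of them, because the
Laguerre operator is. Also $\widetilde D-k$ lowers the degree of
polynomials of degree $k$. So $\widetilde W$ is an irreducible weight
of Laguerre type on $\RR^{d+1}$, and we can form its algebra $\Aa$.

The operator $\widetilde D-r\partial_r$ is homogeneous of degree
$-1$. So the product $\circ$ of two homogeneous linear elements of
$\Aa$ is again homogeneous linear. These elements form a subalgebra
$\Aa_1$, and $\Aa=\Aa_1\oplus\RR I$. From
$[r,\widetilde D]=2r\partial_r+\kappa-r$ we see that $r$ is a unit
for $\Aa_1$. Hence $U=0$, $V=\Aa\circ\Aa=\Aa_1$ and $e=r$. By Section
\ref{lag}, $\widetilde W$ is the image of $\mu_\tau$ under a linear
map $(\tr,p)$, and $\tau(e)=\int r\,d\widetilde W=\kappa I$. In view
of (\ref{polar}), $W$ has the form (J).

\medskip

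Conversely, take data as in (J), and let $W$ be the image of
$\beta_\tau$. By (\ref{polar}), $\widetilde W$ is the image of
$\mu_\tau$ under $(\tr,p)$. It is a weight matrix of Laguerre type by
Section \ref{lag}. Hence $W$ is a weight matrix.

By (\ref{Dtau}) and (\ref{comm}), the operator of $\widetilde W$ is
$r\partial_r+T$, where $T$ is homogeneous of degree $-1$ and
$[T,r]=-2r\partial_r-\kappa$. Therefore
$$
D=r\,(T+r\partial_r^2+\kappa\partial_r)
$$
commutes with $r$ and with $r\partial_r$. So $D$ is an operator of
the form (\ref{op}) in the variables $x$ alone, and the operator of
$\widetilde W$ is (\ref{lift}).

If $\deg P\le n$, the left-hand side of (\ref{lift2}) with $k=n$ is a
polynomial in $(r,rx)$. Hence $\deg(D-\lambda_n)P<n$. Applying the
symmetry of $\widetilde D$ to $r^kP$ and $r^kQ$, for large $k$, gives
$\langle DP,Q\rangle=\langle P,DQ\rangle$. So $D=\lambda_n$ on
$\HH_n$. This completes the proof of Theorem \ref{main}.\qed

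\section{Examples}\label{sec4}

The first example comes from a free module and the next two from
singular ones. We then list all the solutions in one and two
variables. Positive constant factors in the weights are omitted.

\subsection{$W(x)=(1-|x|^2)^\alpha(I+\sigma(x))$ on the unit ball}
\label{ball}

Let $d\ge2$, and let $V=\RR e\oplus\RR^d$ be the spin factor, with
$e_ie_j=\delta_{ij}e$. We use the coordinates $z_0=\tr z$ and
$z'=(\langle e_i,z\rangle)_i$. Let $\sigma_1,\ldots,\sigma_d$ be an
irreducible system of Hermitian matrices with
$\sigma_i\sigma_j+\sigma_j\sigma_i=2\delta_{ij}I$, and put
$\sigma(x)=\sum x_i\sigma_i$.

Then $\tau(e)=\kappa I$, $\tau(e_i)=\sigma_i$ is a representation.
For $s=s_0e+\sum s_ie_i$ and $m=(\kappa-1)/2$,
$$
\Phi(s)=\big(s_0I-\sigma(s')\big)\big(s_0^2-|s'|^2\big)^{-m-1}.
$$
Let $R_m$ be the scalar Riesz measure, whose Laplace transform is
$(s_0^2-|s'|^2)^{-m}$. It is positive for $m\ge(d-1)/2$
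\cite[Chapter VII]{FK}. Differentiating its transform gives
\begin{equation}\label{spin}
\mu_\tau=e^{-z_0}\big(z_0I+\sigma(z')\big)R_m .
\end{equation}

For $m>(d-1)/2$, the measure $R_m$ has density
$(z_0^2-|z'|^2)^\alpha$ on the cone, with $\alpha=m-(d+1)/2>-1$. So
$\MM_\tau$ is free. Case (J) gives the irreducible weight in the
title, with $\kappa=2\alpha+d+2$ and
\begin{equation}\label{Dball}
D=\sum_{i,j}(x_ix_j-\delta_{ij})\partial_i\partial_j
+\sum_i\big(\kappa x_iI-\tau(e_i)\big)\partial_i .
\end{equation}
Formula (\ref{Dball}) holds for every irreducible positive
representation of the spin factor with free $\MM_\tau$.

\subsection{$W(x)=e^{-|x|}(I+\sigma(x)/|x|)$ on $\RR^d$}\label{light}

Now take $m=(d-1)/2$ in (\ref{spin}). Then $R_m$ is the measure
$dz'/|z'|$ on the boundary $z_0=|z'|$ of the cone. There
$(z_0I+\sigma(z'))(z_0I-\sigma(z'))=0$. So $z_0$ acts on $\MM_\tau$
as the matrix $\sigma(z')$, and every class has a representative
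$P(z')$.

If such a $P$ has norm zero, then $|z'|P=-\sigma(z')P$. Since $|z'|$
is not a rational function, $P=0$. Thus $\MM_\tau$ is Ulrich. Case
(L) with $p(z)=z'$ gives the weight in the title, and (\ref{Dtau})
becomes
$$
D=-\sigma(x)\Delta+\sum_i(x_iI-\sigma_i)\partial_i .
$$
For $d=2$ this is the example of the Introduction. The hidden
coordinate is $z_0=|x|$.

\subsection{An example of arbitrary size}

Let $V=\Sym_N(\RR)$, $N\ge2$, and
$\tau(a)=\frac{N+1}2(\tr a)I-a$. Then
$\Phi(s)=(\det s)^{-(N+1)/2}s$.

Let $\Xi$ be a real $N\times(N-1)$ random matrix with density
proportional to $e^{-\tr\Xi\Xi^T}$, and let $\rho$ be the law of
$z=\Xi\Xi^T$. The mean of the adjugate $\adj z$ is a positive
multiple of $I$, by orthogonal invariance. The substitution
$\Xi\mapsto s^{-1/2}\Xi$ then shows that
$$
\mu_\tau=(\adj z)\,\rho .
$$

A polynomial $P$ has norm zero if and only if $(\adj z)P$ vanishes on
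the irreducible hypersurface $\det z=0$. This means that $P=zQ$ for a
polynomial $Q$. So $\MM_\tau$ is the cokernel of the matrix $z$.
Writing $z=x+tI$ with $\tr x=0$, we see that it is freely generated
by $\CC^N$ over $\CC[x]$. Hence it is Ulrich.

Case (L) with $p(z)=x$ gives an irreducible $N\times N$
Krall--Sheffer weight on the space of traceless symmetric matrices.
At almost every $x$, its density is a multiple of the projection onto
the lowest eigenvector of $x$.

\subsection{All the solutions on the line and in the plane}
\label{plane}

Let $d=1$, and take minimal data. The Jordan algebra is generated by
one element, possibly together with the unit, so it is associative.
The matrices $\tau(a)$ then commute, and $N=1$. Thus every
Krall--Sheffer weight on the line is congruent to a direct sum of
classical scalar weights.

In the plane the irreducible scalar solutions are those of
\cite{KS}. The others are the following; $\sigma$ is as in the
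Introduction.

\begin{teor}\label{list}
Up to a constant congruence and an affine change of variables, every
irreducible Krall--Sheffer weight on $\RR^2$ of size $N\ge2$ is one
of the following.
\begin{enumerate}
\item The weight on the unit disc with operator (\ref{Dball}), where
$\tau(e_1)$ and $\tau(e_2)$ are twice two of the three spin matrices
of size $N$. Here $\kappa>2$ if $N=2$, and $\kappa>N+1$ if $N\ge3$.
\item For $N=2$, the image of
$e^{-|y|}\big(I+\sigma(y)/|y|\big)dy$, $y\in\RR^2$, under
$y\mapsto p(|y|,y)$.
\item For $N=2$, the image of
$(1-|y|)^{\nu-1}\big(I+\sigma(y)/|y|\big)dy$, $|y|<1$, $\nu>0$, under
$y\mapsto p(|y|,y)$.
\end{enumerate}
In 2 and 3, $p:\RR^3\to\RR^2$ is a surjective linear map whose kernel
does not lie on the cone $z_0^2=z_1^2+z_2^2$. All the weights in this
list are Krall--Sheffer weights.
\end{teor}

\begin{proof}
Take minimal data. Since $N\ge2$, some simple ideal $V_1$ of $V$ has
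rank $r\ge2$. By Lemma \ref{model}, the factor $Y_1$ of $Y_\tau$ in
this ideal consists of the elements of rank at most $k$, for some
$k\ge1$. The elements of rank at most one form a variety of dimension
$1+a(r-1)$, where $a$ is the Peirce constant of $V_1$. We have
$\dim Y_\tau\le2$ in case (L) and $\dim Y_\tau=3$ in case (J). This
leaves four possibilities:
\begin{itemize}
\item $V=\Sym_2(\RR)$ and $k=2$, in case (J);
\item $V_1=\Sym_2(\RR)$ and $k=1$, with $V=V_1$ and $U=0$ in case
(L), or $V=V_1\oplus\RR$ in case (J);
\item $V=\Sym_3(\RR)$ and $k=1$, in case (J);
\item $V$ is the spin factor of dimension four and $k=1$, in case
(J).
\end{itemize}
The last one is not minimal, because every subspace of a spin factor
which contains $e$ is a subalgebra.

In the first one $\MM_\tau$ is Ulrich with full support, hence free.
The algebra $\Sym_2(\RR)$ is the spin factor of dimension three, and
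its irreducible representations are those described in item 1. The
stated range of $\kappa$ is the range $\nu>\nu_0$ of \cite{EHW} for
$\mathfrak{sp}(2,\RR)$.

For $\Sym_r(\RR)$, the unitary highest weight modules with $k=1$ are
the even and the odd half of the metaplectic representation
\cite{KV,EP}. They are the spaces of even and of odd polynomials in
$r$ variables. They have $1$ and $r$ generators respectively, and
both have multiplicity $2^{r-1}$. So neither is Ulrich for $r=3$. For
$r=2$ only the odd half can be Ulrich, and it is the module of
Section \ref{light} with $d=2$.

Case (L) now gives item 2. In case (J) the ideal $\RR$ contributes a
gamma law with some parameter $\nu>0$. The trace one section of the
product is the measure in item 3, with $\kappa=\nu+2$. In both cases
the finiteness condition of Theorem \ref{main} is the stated
condition on the kernel of $p$. The last claim follows from the first
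half of Theorem \ref{main}.
\end{proof}

\end{document}
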